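\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{crit}[theorem]{Criterion}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\J}{\mathfrak{J}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Relevant Exceptional Divisors]{Relevant Exceptional Divisors for Plane Curves: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, using no cohomology, of Smith and Thompson's description of the exceptional divisors that contribute jumping numbers to a curve on a smooth surface.
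\end{abstract}

\maketitle

\section*{Introduction}

The \emph{jumping numbers} of a curve $C$ on a smooth complex surface $S$ are the values of $\lambda$ at which the multiplier ideal $\J(S,\lambda C)$ gets smaller \cite{ELSV}. A function belongs to this ideal when it vanishes to high enough order along each divisor of an embedded resolution, but only some of the exceptional divisors are ever responsible for a jump. Smith and Thompson \cite[Theorem~3.1]{ST} identified them. An exceptional divisor $E$ of the minimal resolution contributes a jumping number exactly when it meets the rest of the total transform of $C$ in at least three points. It then contributes $1-1/a$, where $a$ is its multiplicity in the total transform.

In this paper we prove their theorem in full, for reducible and non-reduced curves, from the intersection theory of point blowups alone. The substance of the theorem is that three points suffice. We write down a divisor on the resolution, check by adjunction that it is the divisor of a function up to non-exceptional curves, and observe that this function exhibits the jump. The construction has two ingredients. The first is the \emph{total} transform of $E$ from the surface on which $E$ is created, which takes care of all the rounding. The second is a choice of three chains of curves leading away from $E$.

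The proof in \cite{ST} uses Kawamata--Viehweg vanishing to reduce to a degree estimate on $E$. It obtains the estimate by sorting the divisors proximate to $E$ into chains and bounding their multiplicities inductively. Baumers and Veys \cite[Proposition~5.2]{BV}, who treat divisors isomorphic to projective space in any dimension, use the same vanishing theorem together with Veys's relations among the multiplicities. Hyry and J\"arvilehto \cite{HJ} prove a counterpart for complete ideals of finite colength combinatorially. They construct an antinef divisor one vertex of the dual graph at a time, using inequalities that go back to Loeser and to Van Proeyen and Veys. Our argument needs no vanishing theorem, no proximity estimates and no induction on the dual graph. For a reader who grants vanishing, it shrinks further to one short lemma and one intersection number; see Section~\ref{last}.

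Several of the ideas below are borrowed. The easy implication is the degree count of \cite{ST}, in the form given to it by Tucker \cite[Section~5]{Tuc}. Exhibiting jumping numbers by antinef divisors is the method of \cite{Jar} and \cite{HJ}, and Lemma~\ref{discs} is classical. Total transforms of exceptional curves are also a standard tool in this subject; see, for example, \cite{Nai}. What we add is their use in Lemma~\ref{round} and the explicit divisor of Lemma~\ref{nef}.

\section{Preliminaries.}

Let $C$ be a non-zero effective divisor on a smooth complex surface $S$, and let $\pi\colon X\to S$ be its minimal embedded resolution. Write $G=\pi^*C$, let $K_\pi$ be the relative canonical divisor, and let $\widetilde C$ be the \emph{reduced} proper transform of $C$.

\begin{definition}
For rational $\lambda\geq 0$, the \emph{multiplier ideal} is
\[
\J(S,\lambda C)=\pi_*\O_X(K_\pi-\lfloor\lambda G\rfloor).
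\]
We call $\lambda>0$ a \emph{jumping number} if $\J(S,\lambda C)\neq\J(S,\mu C)$ whenever $0\leq\mu<\lambda$.
\end{definition}

Our questions are local on $S$, so we assume that all exceptional curves lie over one point $o$, and we consider divisors only near $\pi^{-1}(o)$. Exceptional curves are always understood to be irreducible.

We use the basic facts about compositions of point blowups \cite[V.3]{Har}. Each fiber is a point or a connected union of exceptional curves. The intersection matrix of the exceptional curves is negative definite. Each exceptional curve $D$ is a $\P^1$, and
\begin{equation}\label{adj}
(K_\pi+D)\cdot D=-2,\qquad G\cdot D=0.
\end{equation}

The minimal resolution blows up only points where the total transform fails to have simple normal crossings. The exceptional curves by themselves always have simple normal crossings, so
\begin{equation}\label{min}
\text{every point that is blown up lies on the proper transform of $C$.}
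\end{equation}
This is our only use of minimality. It implies that each exceptional curve $D$ is a component of $G$, and that
\begin{equation}\label{KC}
(K_\pi+\widetilde C)\cdot D\geq 0.
\end{equation}
Indeed, $K_\pi\cdot D=-2-D^2$ is non-negative unless $D^2=-1$. In that case it equals $-1$, and no point of $D$ has been blown up, so $D$ meets $\widetilde C$ by \eqref{min}.

Finally, we recall how to produce a function with prescribed orders along the exceptional curves (compare \cite[Section~18]{Lip}).

\begin{lemma}\label{discs}
Let $Z$ be a divisor on $X$ such that $\pi_*Z\geq 0$ and $Z\cdot D\leq 0$ for every exceptional curve $D$. Then there is a non-zero $g\in\O_{S,o}$ with $\dv(\pi^*g)=Z+H$, where $H$ is effective and has no exceptional component.
\end{lemma}

\begin{proof}
Since we may multiply $g$ by a local equation of $\pi_*Z$, we may replace $Z$ by $Z-\pi^*\pi_*Z$ and assume that $Z$ has exceptional support. For each $D$, take $-Z\cdot D$ small analytic discs meeting $D$ transversally at general points. Let $H_0$ be the sum of all the discs, and let $g_0$ be an equation of the curve germ $\pi_*H_0$. The divisor $\dv(\pi^*g_0)-H_0-Z$ has exceptional support and has degree zero on every exceptional curve, so it is zero. Take for $g$ a Taylor polynomial of $g_0$, in local coordinates at $o$, of degree so high that $g$ and $g_0$ have the same order along each exceptional curve.
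\end{proof}

\section{Functions that Exhibit a Contribution}

Fix an exceptional curve $E$, and let $a$ and $k$ be its coefficients in $G$ and $K_\pi$. The \emph{candidate jumping numbers} for $E$ are the fractions $(k+n)/a$ with $n$ a positive integer.

\begin{definition}[{\cite[Definition~2.1]{ST}}]
The divisor $E$ \emph{contributes} $\lambda$ if $\lambda$ is a candidate jumping number for $E$ and
\[
\J(S,\lambda C)\subsetneq\pi_*\O_X(K_\pi-\lfloor\lambda G\rfloor+E).
\]
\end{definition}

Such a $\lambda$ is a jumping number, because $\lfloor\mu G\rfloor\leq\lfloor\lambda G\rfloor-E$ for $\mu<\lambda$.

The two sheaves in the definition are ideal sheaves that agree away from $o$. For a non-zero $g\in\O_{S,o}$, put
\[
W_\lambda(g)=\dv(\pi^*g)+K_\pi-\lfloor\lambda G\rfloor+E.
\]
Then $g$ lies in the larger ideal exactly when $W_\lambda(g)\geq 0$, and in the smaller exactly when $W_\lambda(g)\geq E$. Moreover, if $\lambda a$ is an integer and $E$ has coefficient zero in $W_\lambda(g)$, then $\lambda=(k+1+\ord_E g)/a$ is automatically a candidate. So the definition can be restated as follows.

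\begin{crit}\label{crit}
Suppose that $\lambda a$ is a non-negative integer. Then $E$ contributes $\lambda$ if and only if, for some non-zero $g\in\O_{S,o}$, the divisor $W_\lambda(g)$ is effective and does not contain $E$.
\end{crit}

\begin{example}\label{ex}
Let $C$ be the curve $x(x-y)(y^2-x^3)=0$ near the origin. Three blowups resolve it, creating $E_0$, $E_1$, $E_2$ in this order, and
\[
G=\widetilde C+4E_0+5E_1+10E_2,\qquad K_\pi=E_0+2E_1+4E_2.
\]
We have $\dv(\pi^*y)=H+E_0+2E_1+3E_2$, where $H$ is the proper transform of the $x$-axis. For $E=E_0$ this gives $W_{3/4}(y)=H+E_1$, so $E_0$ contributes $3/4$.
\end{example}

\section{Relevant Divisors on the Minimal Resolution}

Write $E^\circ=G_{\mathrm{red}}-E$. Since $G$ has simple normal crossing support, $E\cdot E^\circ$ is the number of points of $E\cap E^\circ$.

\begin{theorem}[Smith--Thompson]\label{main}
Let $C$ be a curve on a smooth complex surface $S$, not assumed reduced or irreducible. Let $E$ be an exceptional curve of its minimal embedded resolution, with multiplicity $a$ in the total transform of $C$. Then $E$ contributes a jumping number to $(S,C)$ if and only if
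\[
E\cdot E^\circ\geq 3,
\]
and in that case it contributes $1-1/a$.
\end{theorem}

Suppose first that $E$ contributes $\lambda$, and take $g$ as in Criterion~\ref{crit}. By \eqref{adj},
\[
0\leq W_\lambda(g)\cdot E=-2+(\lambda G-\lfloor\lambda G\rfloor)\cdot E.
\]
As $\lambda a$ is an integer, $\lambda G-\lfloor\lambda G\rfloor$ is supported on $E^\circ$. The last term is therefore a sum of $E\cdot E^\circ$ numbers in $[0,1)$, and it can reach $2$ only if $E\cdot E^\circ\geq 3$.

For the converse, factor $\pi$ as
\[
X\xrightarrow{\ \rho\ }Y\xrightarrow{\ \sigma\ }S,
\]
where the last blowup in $\sigma$ is the one that creates $E$. Then $\rho$ maps $E$ isomorphically onto a curve $E_Y$ with $E_Y^2=-1$. Put
\[
F=\rho^*E_Y,\qquad R_Y=\sigma^*C-aE_Y,\qquad R=\rho^*R_Y,
\]
so that $G=aF+R$. The projection formula $F\cdot D=E_Y\cdot\rho_*D$ gives
\begin{equation}\label{F}
F\cdot E=-1,\qquad F\cdot D\geq 0\quad\text{for exceptional } D\neq E,
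\end{equation}
and the inequality is strict when $\rho(D)$ is a curve meeting $E_Y$.

\begin{lemma}\label{round}
The divisor $R$ is effective and its support is exactly $E^\circ$. In particular, $\lceil R/a\rceil\geq E^\circ$. For $\lambda=1-1/a$, we have
\[
\lfloor\lambda G\rfloor=G-F-\lceil R/a\rceil.
\]
\end{lemma}

\begin{proof}
The divisor $R_Y$ is effective, and its components are those of $\sigma^*C$ other than $E_Y$. Its pullback contains their proper transforms and does not contain $E$. The remaining components of $G$ are contracted by $\rho$. By \eqref{min} they map to points of $R_Y$, so they too occur in $R$. For the formula, round down $\lambda G=G-F-R/a$.
\end{proof}

The hypothesis of the theorem enters in the next lemma.

\begin{lemma}\label{nef}
If $E\cdot E^\circ\geq 3$, then there is a divisor $T$ with $\widetilde C+E\leq T\leq G_{\mathrm{red}}$ such that
\[
(K_\pi+T+F)\cdot D\geq 0\quad\text{for every exceptional curve } D.
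\]
\end{lemma}

\begin{proof}
Choose three points of $E\cap E^\circ$. Their images $y_1,y_2,y_3\in E_Y$ are distinct, and they lie on $R_Y$ by Lemma~\ref{round}. Let $B_i\subset X$ be the proper transform of a component of $R_Y$ through $y_i$; the $B_i$ need not be distinct. The fiber $\rho^{-1}(y_i)$ is connected and meets both $E$ and $B_i$. So it contains a chain of distinct curves joining $E$ to $B_i$, where the chain is empty if the fiber is a single point of $E\cap B_i$. Let $T$ be the reduced union of $\widetilde C$, $E$, the $B_i$ and the three chains.

If $D$ is not a component of $T$, the inequality follows from \eqref{KC} and \eqref{F}. If it is, then by \eqref{adj}
\[
(K_\pi+T+F)\cdot D=-2+(T-D)\cdot D+F\cdot D.
\]
Counting the points where $D$ meets the rest of $T$ and using \eqref{F}, we find that this is at least
\[
\begin{cases}
-2+3-1 & \text{if $D=E$,}\\
-2+2+0 & \text{if $D$ lies in one of the chains,}\\
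-2+1+1 & \text{if $D=B_i$, since $\rho(B_i)$ is a curve meeting $E_Y$.}
\end{cases}
\]
Each of these numbers is zero.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Assume that $E\cdot E^\circ\geq 3$, let $\lambda=1-1/a$, and set
\[
Z=G-(K_\pi+T+F).
\]
Then $\pi_*Z=C-C_{\mathrm{red}}\geq 0$, and $Z\cdot D\leq 0$ for every exceptional $D$ by Lemma~\ref{nef}. Lemma~\ref{discs} provides $g\in\O_{S,o}$ with $\dv(\pi^*g)=Z+H$, where $H$ is effective and has no exceptional component. Substituting the formula of Lemma~\ref{round}, we get
\[
W_\lambda(g)=H+\lceil R/a\rceil-(T-E).
\]
This divisor is effective, since $T-E\leq E^\circ\leq\lceil R/a\rceil$, and none of its three terms contains $E$. By Criterion~\ref{crit}, $E$ contributes $1-1/a$. \qed

\begin{remark}
In Example~\ref{ex}, with $E=E_0$, we have $F=E_0+E_1+2E_2$. The $B_i$ are the three branches of $\widetilde C$. Two of the chains are empty and the third is $E_2$, so $T=\widetilde C+E_0+E_2$. Hence $Z=E_0+2E_1+3E_2$, and we may take $g=y$. The choice $T=G_{\mathrm{red}}$ would fail, because $(K_\pi+G_{\mathrm{red}}+F)\cdot E_1=-1$. The purpose of the chains is to leave out such dead ends of the dual graph. These are among the curves contracted on the log canonical model discussed in \cite[Section~4]{ST}.
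\end{remark}

\section{A remark about vanishing theorems.}\label{last}

The proofs in \cite{ST} and \cite{BV} take as given the local vanishing theorem \cite[Theorem~9.4.1]{Laz}, which in our setting says that
\[
R^1\pi_*\O_X(K_\pi-\lfloor\lambda G\rfloor)=0\quad\text{for all rational }\lambda\geq 0.
\]
With that theorem available, Lemmas~\ref{discs} and~\ref{nef} can be omitted, and Lemma~\ref{round} alone gives the hard implication. Indeed, let $\lambda=1-1/a$ and $L=K_\pi-\lfloor\lambda G\rfloor+E$. Then
\[
L\cdot E=-2+F\cdot E+\lceil R/a\rceil\cdot E\geq E\cdot E^\circ-3.
\]
If $E\cdot E^\circ\geq 3$, then $\O_E(L)$ has a non-zero section. It lifts to $\pi_*\O_X(L)$ because $R^1\pi_*\O_X(L-E)=0$, and the lift satisfies Criterion~\ref{crit}.

This also shows how our argument is related to the earlier ones. Intersecting $G=aF+R$ with $E$ gives $R\cdot E=a$, which is the surface case of the relation of Veys used in \cite[Proposition~5.2]{BV}. That relation controls the rounding only along $E$, and vanishing is needed to pass from $E$ to the surface. Lemma~\ref{round} controls the rounding along every component of $G$, which is what allows the function $g$ to be constructed directly.

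\end{document}
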